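# The Exact Memory Cost of Monitoring Discounted Sums

Claude

*Autonomous unpublished manuscript*

## Abstract

A monitor for a discounted sum must wait for future observations before it can judge a position, and it pays for this wait in memory. Cano, Henzinger, Kueffner, and Saraç showed that $\tau+1$ affine registers suffice for horizon $\tau$, and that one future-only family needs $\tau$. They left open the case where both past and future are discounted. We determine the register complexity of every monitoring instance. In particular, $\tau+1$ registers are necessary for all positive discount factors and all satisfiable two-sided targets, even with arbitrary semialgebraic updates and guards. We then determine the memory, in bits, of the best $\varepsilon$-approximately sound monitor. For future discount factor $s$ it is $\log^2(1/\varepsilon)/(2\log(1/s))+O(\log(1/\varepsilon))$, given a logarithmic start time and one step of delay beyond the minimum. Further delay does not improve this bound. We also quantify the extra memory needed at the minimum delay.

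## 1 Introduction

Runtime monitors share resources with the systems they observe, so their memory use is a basic concern. For discounted sums, the cost arises because many positions await a verdict at the same time. Consider a stream $w=(x_i)_{i\in\mathbb Z}$ over $[0,1]$ and discount factors $r,s\in[0,1)$. A monitor reads $x_0,x_1,\dots$ and decides for each position $t$, up to a tolerance $\varepsilon$, whether

$$S_t(w)=\sum_{i\ge1}r^ix_{t-i}+x_t+\sum_{i\ge1}s^ix_{t+i}$$

lies in a target interval. Cano, Henzinger, Kueffner, and Saraç [1] introduced this problem and found the optimal verdict delay $\tau$. We find the optimal memory.

**Register Complexity.** In [1], the verdicts due at the deadlines are encoded as a safety language, to be recognized by an affine register machine (ARM). The upper bound proved there is $\tau+1$ registers, or $\tau$ if $r=0$. The lower bound is $\tau$, for $r=0$, $s=1/2$, target $(0,1)$, and $\varepsilon=2^{-(\tau+1)}$. The case $r,s>0$ is stated as open.

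We give the exact number for every instance. The last register is the delicate one. It holds the weight of the unobserved past, which does not depend on the input, so a dimension count at a fixed time cannot detect it.

**Example 1.** Let $r=s=1/2$ and $\varepsilon=2^{-10}$, and judge all positions $t\ge10$. The horizon is $10$. The target $(1,2)$ needs exactly $11$ registers, and the target $(1,3)$ needs exactly $10$. Multiplication, division, maxima, and polynomial tests lower neither number.

**Bit Complexity.** The safety language prescribes one particular verdict rule, whereas a sound monitor has a choice near the ends of the target. We therefore also minimize over all sound monitors, with no restriction on their operations. Storing $\tau$ running sums to precision about $\varepsilon$ uses asymptotically twice the optimal number of bits.

**Contributions.**

1. The register complexity of every monitoring instance, for ARMs and for semialgebraic machines (Theorem 3). This settles the open case of [1].
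2. Matching upper and lower bounds on the number of bits for approximate monitoring, as a function of tolerance and delay (Theorem 6).

Full proofs are in the appendix.

## 2 Monitoring Discounted Sums

### 2.1 Discounted Sum Property

Inputs lie in $[0,1]$; other compact intervals reduce to this one by rescaling. Logarithms have base $2$, and $0^0=1$. Put

$$\lambda=1+\frac r{1-r}+\frac s{1-s}=\frac{1-rs}{(1-r)(1-s)},\qquad \rho_t=\frac{r^{t+1}}{1-r},\qquad g_j=\frac{s^j}{1-s},\qquad g_\infty=0 .$$

For $0\le t\le n$, let $S_t(x_{0:n})$ be the part of $S_t$ contributed by $x_0,\dots,x_n$. Over all bi-infinite extensions of this prefix, $S_t$ ranges over the *uncertainty set*

$$\mathcal U_t(x_{0:n})=S_t(x_{0:n})+[0,\ \rho_t+g_{n-t+1}].$$

**Basic properties.** Define the past sums $p_i=x_i+rp_{i-1}$, with $p_i=0$ for $i<0$. For a prefix $u$ of length $n$, write $y_j=S_{n-j}(u)$. Then

$$y_1=p_{n-1},\qquad y_{j+1}=(1-rs)\,p_{n-j-1}+s\,y_j. \tag{1}$$

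Indeed, with $F=\sum_{i=t+1}^{n-1}s^{i-t-1}x_i$ we have $S_t(u)=p_t+sF$ and $S_{t+1}(u)=rp_t+F$.

### 2.2 Monitoring Problem

Fix a target $\mathcal I=(L,U)$ with $L<U$ and a tolerance $\varepsilon>0$. Let $\mathcal I_{+\varepsilon}=(L-\varepsilon,U+\varepsilon)$ and $\mathcal I_{-\varepsilon}=(L+\varepsilon,U-\varepsilon)$. Following [1], a monitor is *$\varepsilon$-approximately sound* if on every bi-infinite stream:

- a verdict $\top$ for $t$ implies $S_t\in\mathcal I_{+\varepsilon}$;
- a verdict $\bot$ for $t$ implies $S_t\notin\mathcal I_{-\varepsilon}$.

It has *delay $k$ from time $T$* if each $t\ge T$ receives a verdict no later than the step that reads $x_{t+k}$. Delay $\infty$ means that each such verdict arrives eventually. The *horizon* is

$$\tau=\min\{j\in\mathbb N:\ \rho_T+g_{j+1}\le2\varepsilon\}.$$

For nontrivial targets, this is the least achievable delay [1].

## 3 Register Complexity of Discounted-Sum Monitoring

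**Safety Formulation.** A *monitoring instance* is a tuple $\mathcal P=(r,s,\mathcal I,\varepsilon,T)$ with finite horizon $\tau$. Its language is

$$\mathcal L(\mathcal P)=\{x\in[0,1]^\omega:\ \mathcal U_t(x_{0:t+\tau})\subseteq\mathcal I_{+\varepsilon}\text{ for all }t\ge T\}.$$

The definition in [1] is the case $T=0$. We allow any $T$, since $T=0$ forces $2\varepsilon\ge r/(1-r)$.

Write $V_t(x)=S_t(x_{0:t+\tau})$, and let $\bar x$ be the stream with $\bar x_i=1-x_i$. The total weight in $V_t$ is $W_t=\lambda-\rho_t-g_{\tau+1}\ge1$. Define the *margins*

$$a=L-\varepsilon,\qquad b=\lambda-U-\varepsilon,\qquad \mu=\max\{a,b\}.$$

**Lemma 2 (Normal Form).** *A stream $x$ belongs to $\mathcal L(\mathcal P)$ if and only if*

$$V_t(x)>a\quad\text{and}\quad V_t(\bar x)>b\qquad\text{for all }t\ge T. \tag{2}$$

*The language is universal if $\mu<0$ and empty if $\mu\ge W_T$. If $\mu<W_T$, some $e\in(0,1)$ satisfies $eW_T>a$ and $(1-e)W_T>b$.*

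We call the two inequalities in (2) the *lower* and *upper constraint* at $t$.

**Register Machines.** A machine with $m$ registers has configurations in $C=Q\times\mathbb R^m$, where $Q$ is finite. It has an initial configuration and a partial transition function from $C\times[0,1]$ to $C$. It accepts the streams on which it never blocks.

In an *ARM* [1], this function is given by finitely many transitions, of which at most one is enabled at a time. Each guard is a finite conjunction of strict affine inequalities in the registers and the current input, and each update is affine in the same variables.

In a *semialgebraic machine*, the function may be any whose graph is a finite Boolean combination of polynomial inequalities. Every ARM is such a machine. Some restriction on updates is necessary, because an arbitrary function can encode many reals in one.

Let $\mathrm{reg}(\mathcal P)$ and $\mathrm{reg}_{\mathrm{sa}}(\mathcal P)$ be the least numbers of registers needed to recognize $\mathcal L(\mathcal P)$ in these two models. A machine may reject before a deadline, or arbitrarily long after it.

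**Theorem 3 (Exact Register Complexity).** *Let $\mathcal P$ be a monitoring instance.*

1. *If $0<\mu<W_T$, then*
$$\mathrm{reg}(\mathcal P)=\mathrm{reg}_{\mathrm{sa}}(\mathcal P)=\begin{cases}\tau&\text{if } r=0,\\ \max\{\tau,1\}&\text{if } r>0\text{ and }\min\{a,b\}\le0,\\ \max\{\tau,1\}+1&\text{if } r>0\text{ and }\min\{a,b\}>0.\end{cases}$$
2. *If $\mu<0$ or $\mu\ge W_T$, then $\mathrm{reg}(\mathcal P)=\mathrm{reg}_{\mathrm{sa}}(\mathcal P)=0$.*
3. *If $\mu=0$, then $\mathrm{reg}_{\mathrm{sa}}(\mathcal P)=0$. Moreover, $\mathrm{reg}(\mathcal P)$ equals $\tau$ if $r=0$, and $\min\{1,T+\tau\}$ if $r>0$.*

The condition $\min\{a,b\}>0$ says that the target is *two-sided*, that is, $\varepsilon<L<U<\lambda-\varepsilon$. The value $\tau+1$ occurs for all $r,s\in(0,1)$, $T\ge0$, and $\tau\ge1$. To see this, take $2\varepsilon=\rho_T+g_{\tau+1}<\lambda$ and a short target centered at $\lambda/2$. Then $0<a=b<W_T/2$.

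**Sufficiency: An ARM Construction.** Let $d=\max\{\tau,1\}$. The *profile* of a prefix of length $n$ is $(p_{n-d},\dots,p_{n-1})$. By (1), the profile and the next letter determine the sum whose deadline has arrived. The machine stores the profile. As in [1], one more register can track $\rho_t$, and we use it only for two-sided targets.

**Necessity: A Register Lower Bound.** Call a prefix of length $n$ *clean* if it satisfies both constraints at every $t\ge T$ with $t+\tau<n$. The next lemma provides continuations that measure the profile of a clean prefix.

**Lemma 4 (Probes).** *Assume that $a>0$, that $\mu<W_T$, and that $r>0$ or $\tau\ge1$. Let $e$ be as in Lemma 2. There exist*

- *numbers $n_0\in\mathbb N$ and $\xi_0>0$;*
- *nonempty open boxes $Z\subseteq\mathbb R^d$ and $B\subseteq[0,1]^d$;*
- *an injective affine map $\theta=(\theta_0,\dots,\theta_{d-1}):Z\to(0,\xi_0)^d$;*
- *words $v_0(\xi),\dots,v_{d-1}(\xi)$ over $[0,1]$, of fixed lengths and affine in $\xi\in[0,\xi_0]$,*

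*such that for all $n\ge n_0$ and $z\in Z$, some clean prefix of length $n$ has profile $z$. Every such prefix $u$ satisfies the following, for all $i$, $\xi$, and $w\in B$.*

*(a) The stream $u\,v_i(\xi)\,w\,e^\omega$ is in $\mathcal L(\mathcal P)$ if and only if $\xi<\theta_i(z)$.*

*(b) The profile of $u\,v_i(\xi)\,w$ is a point $\Phi_i(z,w)\in Z$ that does not depend on $n$ or $\xi$. The map $\Phi_i$ is affine, and injective in $w$.*

*(c) Suppose $r>0$ and $b>0$. If $u'$ is a longer clean prefix with profile $z$, then some infinite word $v$ has $uv\notin\mathcal L(\mathcal P)$ and $u'v\in\mathcal L(\mathcal P)$.*

By (a), the configuration at time $n$ determines the profile, which forces $d$ registers. With exactly $d$ registers, almost every profile has only finitely many representations at each time. By (b), the configuration after a probe is then constant for $\xi$ just below $\theta_i(z)$, and by (a) it changes at $\theta_i(z)$.

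These jumps recover the profile from the configuration, up to finitely many choices, *without knowledge of the time*. By (c), however, each profile needs a different configuration at each time. A semialgebraic set of dimension $d$ cannot accommodate both facts.

**Remark 5 (A Single Alarm).** Theorem 3 concerns the exact language $\mathcal L(\mathcal P)$. One sound alarm for the whole stream is cheaper. For $s>0$, the quantity $D_n=\max_{T\le t\le n}s^{t-n}\big(S_t(x_{0:n})-U+\varepsilon\big)$ satisfies
$$D_n=\max\{D_{n-1}/s+x_n,\ p_n-U+\varepsilon\}\qquad(n>T).$$
If $D_n\ge0$, then some $S_t\ge U-\varepsilon$. If $S_t\ge U+\varepsilon$ with $t\ge T$, then $D_{t+\tau}\ge0$. Treating the lower end symmetrically gives an alarm with four registers and maxima. The rescaling is the gap technique of [2].

## 4 Bit Complexity of Discounted-Sum Monitoring

**Setting.** We now require a verdict for every position, but allow any sound verdict rule. A *finite-state monitor* is a deterministic machine whose next state and output are arbitrary functions of its state and the current letter. At step $n$ it may output verdicts for any positions $t\le n$, each identified by its age $n-t$.

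Fix $r\in[0,1)$, $s\in(0,1)$, and a target with at least one endpoint in $(0,\lambda)$. Implied constants depend only on these. Let $N(\varepsilon,k,T)$ be the least number of states of an $\varepsilon$-approximately sound monitor with delay $k\in\mathbb N\cup\{\infty\}$ from time $T$. Define the limiting horizon and the *slacks*

$$\tau_\infty=\min\{j\in\mathbb N:g_{j+1}\le2\varepsilon\},\qquad \Delta=2\varepsilon-g_{k+1},\qquad \Delta_T=\Delta-\rho_T .$$

For small $\varepsilon$, no monitor exists when $\Delta_T<0$, by the delay bound of [1].

**Theorem 6 (Optimal Number of Bits).** *For all sufficiently small $\varepsilon$ and all $k,T$ with $\Delta_T>0$,*

$$\log N(\varepsilon,k,T)=\frac{\log^2(1/\varepsilon)}{2\log(1/s)}+\tau_\infty\log\frac{2\varepsilon}{\Delta}+O\Big(\log\frac1{\Delta_T}\Big).$$

*In particular, if $\rho_T\le(1-s)\varepsilon$, then for every $k$ with $\tau_\infty<k\le\infty$,*

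$$\log N(\varepsilon,k,T)=\frac{\log^2(1/\varepsilon)}{2\log(1/s)}+O\Big(\log\frac1\varepsilon\Big).$$

The second formula determines the number of states up to a factor polynomial in $1/\varepsilon$.

**Sufficiency: A Monitor Construction.** The partial sum $y_j$ can still grow by at most $g_j$. Its verdict is therefore already known unless it lies within about $g_j$ of an endpoint of the target. At precision $\Delta$, this leaves $O(s^j/\Delta)$ relevant values. Shared accumulators keep rounding errors from building up in the individual sums.

**Necessity: A State Lower Bound.** All pending sums can be close to an endpoint at once, and they can be varied independently.

**Lemma 7 (Separation).** *There is $\beta\in(0,1)$ such that the following holds for all sufficiently small $\varepsilon$, all $T$, and all $k$ with $\Delta\ge0$. There are a closed box $Y\subseteq\mathbb R^{\tau_\infty}$ with side lengths $2\beta(g_j-2\varepsilon)>0$, for $1\le j\le\tau_\infty$, and prefixes $u(y)$ of a common length, affine in $y\in Y$. Every $\varepsilon$-approximately sound monitor with delay $k$ from time $T$, finite-state or not, reaches different states on $u(y)$ and $u(y')$ whenever $\|y-y'\|_\infty>\Delta$.*

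**Special Cases.** The hard instances of [1] have $r=0$, $s=1/2$, and $\Delta=0$ at delay $\tau$. For large $\tau$, Lemma 7 shows that every sound monitor with that delay needs infinitely many states. With delay $\tau+1$, the same instances need $\tau^2/2+O(\tau)$ bits and no real registers.

Our results concern deterministic monitors over interval domains. We make no optimality claim for finite input alphabets.

## 5 Related Work

The closest work is [1], from which we take the monitoring problem, the safety language, and the ARM model. Our register upper bounds are small refinements of its construction. Its lower bound perturbs a prefix along the kernel of an affine map, and our bound of $d$ registers is a nonlinear form of that dimension count. The bound of $d+1$ needs the additional comparison across times.

Register hierarchies for integer-valued monitors appear in [3]. Register minimization has been studied for additive cost register automata [4] and, through algebraic invariants, for cost register automata over a field [5]. These automata read finite alphabets and do not test their registers. Separating prefixes by continuations is the classical Myhill–Nerode method.

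Boker and Henzinger [2] approximately determinize discounted-sum automata by rounding gaps and discarding those that cannot be recovered. Our finite-state monitor applies this idea to each pending position. Henzinger, Mazzocchi, and Saraç [6] obtain finite-state approximate monitors for properties that are approximately safe and co-safe. Both works assign one value to a stream, whereas here every position needs a verdict. In the streaming literature, storage bounds are known for time-decayed sums of the past [7] and for sliding-window sums [8].

## Appendix A: Register Complexity of Discounted-Sum Monitoring

The weights $W_t$ are nondecreasing with limit $W=\lambda-g_{\tau+1}$, and strictly increasing if $r>0$. Iterating (1) gives

$$V_t=\sum_{l=0}^{\tau}h_l\,p_{t+l},\qquad h_l=(1-rs)s^l\ \ (l<\tau),\qquad h_\tau=s^\tau=:h. \tag{3}$$

Since $\tau\ge1$ implies $s>0$, all $h_l$ lie in $(0,1]$. Applying (3) to $1^\omega$ and letting $t\to\infty$ gives $\sum_l h_l=(1-r)W$.

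### Proof of Lemma 2

We have $V_t(x)+V_t(\bar x)=W_t$, so $\mathcal U_t(x_{0:t+\tau})=[V_t(x),\lambda-V_t(\bar x)]$. This gives (2). The claims for $\mu<0$ and $\mu\ge W_T$ follow from $0\le V_t\le W_t$.

By the definition of $\tau$, we have $a+b=\lambda-2\varepsilon-(U-L)<W_T$. Hence the interval $(a/W_T,\ 1-b/W_T)$ is nonempty. If $\mu<W_T$, it meets $(0,1)$, and we take $e$ in the intersection. ∎

### Proof of Lemma 4

**Constants.** Let $c=a/W$, so that $0<c<e$. Put

$$D=\frac{e-c}2,\quad \xi_0=\min\Big\{c,\frac{hD}2\Big\},\quad \eta=\frac{h\xi_0}{3W},\quad c_1=c+2\eta,\quad c_2=c+D,\quad \pi=\frac{c_1}{1-r}.$$

Then $\eta\le D/6$ and $c_2-c_1\ge D/2$. Choose $K>T+\tau$ such that $(c+\eta)W_t>a$ for all $t\ge K-\tau$.

Call a word *tame* if it starts with $e^K$ and all its letters lie in $[c+\eta,e]$. Every tame stream is in $\mathcal L(\mathcal P)$. Indeed, for $t\ge T$ we have $V_t(\bar x)\ge(1-e)W_T>b$. Also $V_t(x)=eW_t>a$ if $t+\tau<K$, and $V_t(x)\ge(c+\eta)W_t>a$ otherwise.

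**Prefixes.** Let $Z=(\pi-\eta/2,\pi+\eta/2)^d$. Choose $n_0>K+d$ such that, for all $n\ge n_0$, the last past sum of $e^Kc_1^{\,n-K-d}$ differs from $\pi$ by less than $\eta/2$. Given $z\in Z$, append the $d$ letters that produce profile $z$. The identity

$$x_l-c_1=(p_l-\pi)-r(p_{l-1}-\pi) \tag{4}$$

shows that these letters are within $\eta$ of $c_1$. The resulting prefix is tame, and hence clean.

By (3), whether a continuation of a clean prefix is accepted depends only on the length and the profile of that prefix. The same holds for later profiles. So it suffices to prove (a)–(c) for tame prefixes.

**Probes.** Choose $M\ge1$ with $r^M/(1-r)<\eta/2$. Define the word

$$v_i(\xi)=c_1^{\,i}\cdot(c_1-\xi)\cdot(c_2+r\xi)\cdot c_1^{\,M},$$

where powers denote repetition. Let $B$ be the set of words of length $d$ whose letters differ from $c_1$ by less than $(1-r)\eta/2$.

Write $x^\xi=u\,v_i(\xi)\,w\,e^\omega$ and $j=n+i$. All letters of $x^\xi$ lie in $[0,e]$, and $x^0$ is tame. Passing from $x^0$ to $x^\xi$ lowers $p_j$ by $\xi$ and changes no other past sum.

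**Part (a).** All upper constraints hold because the letters are at most $e$. By (3), only the lower constraints at $t\in[j-\tau,j]$ depend on $\xi$. The others hold because $x^0$ is tame.

Let $j-\tau<t\le j$. The letter at position $j+1$ has weight at least $h$ in $V_t$. Lowering that letter of $x^0$ from $c_2$ to $c_1$ leaves a tame stream. Hence $V_t(x^0)>a+hD/2\ge a+\xi_0$, and so $V_t(x^\xi)>a$.

It remains to consider $t=j-\tau$, where $V_t(x^\xi)=V_t(x^0)-h\xi$. Thus (a) holds with

$$\theta_i(z)=\big(V_{j-\tau}(x^0)-a\big)/h .$$

This number is positive by tameness. In $x^0$, the past sums $p_{n-d},\dots,p_j$ are within $\eta/2$ of $\pi$. Therefore

$$V_{j-\tau}(x^0)<(\pi+\eta/2)(1-r)W<a+3\eta W=a+h\xi_0,$$

so $\theta_i(z)<\xi_0$.

If $\tau\ge1$, then $V_{j-\tau}(x^0)$ equals $y_{\tau-i}$ plus a constant depending only on $i$. By (1), the linear map $z\mapsto(y_1,\dots,y_\tau)$ is invertible and independent of $n$. If $\tau=0$, then $V_j(x^0)=rz+c_1$ with $r>0$. In both cases $\theta$ is affine, injective, and independent of $n$ and $w$.

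**Part (b).** The positions of $w$ come after $j$, so their past sums do not depend on $\xi$. They are affine in $(z,w)$ and independent of $n$. Their dependence on $w$ is triangular with unit diagonal.

All past sums, and $\pi$, lie in $[0,1/(1-r)]$. So after the block $c_1^{\,M}$, the past sum differs from $\pi$ by less than $\eta/2$. By (4), the letters of $w$ preserve this bound. Hence $\Phi_i(z,w)\in Z$.

**Part (c).** Choose $H>\tau$ with $r^{H-\tau}/(1-r)\le b$. For $\zeta\in[e,1]$, let $v^\zeta$ consist of $H$ copies of $\zeta$ followed by $e^\omega$. By monotonicity, all lower constraints hold on both $x=uv^\zeta$ and $x'=u'v^\zeta$.

Consider the upper constraints on $x$.

- For $\zeta=e$, all of them hold.
- For $\zeta=1$, the one at $t=n+H-1-\tau$ fails, because $V_t(\bar x)\le r^{H-\tau}/(1-r)$.
- Those at $t\ge n+H+T$ hold for every $\zeta$, because $V_t(\bar x)\ge(1-e)W_{t-n-H}>b$.

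So only finitely many can fail, and there is a least $\zeta>e$ at which one does. For this $\zeta$ we have $x\notin\mathcal L(\mathcal P)$ and, by continuity, $V_t(\bar x)\ge b$ for all $t\ge T$.

Let $n'=|u'|>n$. For $t\ge n-\tau$ and $t'=t+n'-n$, equality of the profiles gives $V_{t'}(x')=V_t(x)$. Since $r>0$,

$$V_{t'}(\bar x')=V_t(\bar x)+W_{t'}-W_t>b .$$

The earlier constraints on $x'$ hold because $u'$ is clean. Thus $x'\in\mathcal L(\mathcal P)$. ∎

### Semialgebraic sets

We use the following standard facts [9, Chapters 2–4].

**(S1)** Sets that are first-order definable from semialgebraic sets are semialgebraic. A semialgebraic subset of $\mathbb R$ is a finite union of points and intervals.

**(S2)** A nonempty semialgebraic set has dimension $0$ exactly when it is finite. A semialgebraic subset of $\mathbb R^d$ of dimension less than $d$ is Lebesgue null.

**(S3)** If $G\subseteq X\times X'$ is semialgebraic, then so is the set $X_l$ of points of $X$ whose fiber has dimension $l$. The part of $G$ over $X_l$ has dimension $\dim X_l+l$.

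Suppose that $G\subseteq(Q\times\mathbb R^m)\times\mathbb R^d$ is semialgebraic and relates each configuration to finitely many points. Then $\dim G\le m$ by (S3). Applying (S3) to the other projection gives:

**(F)** If $m<d$, the points of $\mathbb R^d$ related to some configuration form a null set. If $m=d$, the points related to infinitely many configurations form a semialgebraic null set.

### Proof of Theorem 3

Part 2 follows from Lemma 2. The substitution $x\mapsto\bar x$ exchanges $a$ and $b$ and preserves both machine models. So we may assume $a=\mu$.

**Part 1: upper bounds.** The ARM stores the profile in $d$ registers and counts up to $T+\tau$ in its control. On reading $x_n$ with $t=n-\tau\ge T$, it tests $a<V_t<W_t-b$. By (3), $V_t$ is a fixed linear form in the registers and $x_n$.

- If $r=0$, then $W_t$ is constant, so the test is a guard. If also $\tau=0$, then $V_t=x_n$ and no register is needed.
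- If $r>0$ and $b<0$, the upper test always holds and is omitted.
- If $r>0$ and $b=0$, the upper constraint at $T$ implies all later ones, since $x_0,\dots,x_{T+\tau}$ have positive weight in every $V_t$ with $t\ge T$. It is tested once, with the constant $W_T$.
- If $r>0$ and $b>0$, one more register starts at $\rho_T$ and is multiplied by $r$ after each test. It supplies $W_t=W-\rho_t$.

**Part 1: $d$ registers are necessary.** There is nothing to prove if $r=\tau=0$. Otherwise Lemma 4 applies. Let a semialgebraic machine with $m$ registers recognize $\mathcal L(\mathcal P)$. Add a rejecting sink location to make its transition function total. For $n\ge n_0$, let

$$G_n=\{(\kappa,z)\in C\times Z:\ \text{some clean prefix of length $n$ with profile $z$ leads to }\kappa\}.$$

This set is semialgebraic by (S1), and it projects onto $Z$.

Suppose that $(\kappa,z),(\kappa,z')\in G_n$ with $z\ne z'$. After exchanging them if necessary, $\theta_i(z)<\theta_i(z')$ for some $i$. By Lemma 4(a), the word $v_i(\theta_i(z))\,w\,e^\omega$, for any $w\in B$, is both rejected and accepted from $\kappa$. This is impossible. So $G_n$ relates each configuration to at most one profile, and (F) gives $m\ge d$.

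**Part 1: the last register.** Let $r>0$ and $b>0$, and suppose that $m=d$. We derive a contradiction in three steps.

*Step 1: choosing $w$.* By (F), the set $E_n$ of profiles that $G_n$ relates to infinitely many configurations is null. Hence $E=\bigcup_{n\ge n_0}E_n$ is a null Borel set.

For each $z$ and $i$, Lemma 4(b) shows that $\{w\in B:\Phi_i(z,w)\in E\}$ is null. By Fubini's theorem, we can fix one $w\in B$ for which

$$Z'=\{z\in Z:\ \Phi_i(z,w)\notin E\text{ for all }i\}$$

has full measure in $Z$.

*Step 2: a relation that does not mention time.* Let $f_i(\kappa,\xi)$ be the configuration reached from $\kappa$ on $v_i(\xi)\,w$. This word has fixed length, so $f_i$ is semialgebraic.

Call $\xi\in(0,\xi_0)$ an *$i$-jump of $\kappa$* if, for some $\xi'\in(0,\xi)$, the function $f_i(\kappa,\cdot)$ is constant on $(\xi',\xi)$ with a value different from $f_i(\kappa,\xi)$. The intervals witnessing distinct $i$-jumps of $\kappa$ are disjoint, so there are countably many such jumps. They form a semialgebraic set, so there are finitely many by (S1). Define

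$$G=\{(\kappa,z)\in C\times Z:\ \theta_i(z)\text{ is an $i$-jump of $\kappa$ for every }i\}.$$

This set is semialgebraic. Since $\theta$ is injective, it relates each configuration to finitely many profiles. By (F), almost every profile is $G$-related to only finitely many configurations.

*Step 3: contradiction.* Fix $z\in Z'$. For each $n\ge n_0$, take a clean prefix $u_n$ of length $n$ with profile $z$, and let $\kappa_n$ be the configuration it reaches. By Lemma 4(c), the $\kappa_n$ are pairwise distinct. We show that $(\kappa_n,z)\in G$ for every $n$.

Fix $n$ and $i$. For $\xi<\theta_i(z)$, the word $u_nv_i(\xi)w$ is a prefix of an accepted stream, so it is clean. Its length does not depend on $\xi$, and its profile is the fixed point $\Phi_i(z,w)$ of $Z\setminus E$. Hence $f_i(\kappa_n,\cdot)$ takes finitely many values on $[0,\theta_i(z))$. By (S1), it is constant on some interval $(\xi',\theta_i(z))$.

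By Lemma 4(a), $e^\omega$ is accepted from this constant value and rejected from $f_i(\kappa_n,\theta_i(z))$. So $\theta_i(z)$ is an $i$-jump of $\kappa_n$.

Thus every $z\in Z'$ is $G$-related to infinitely many configurations, contradicting Step 2. Therefore $m\ge d+1$.

**Part 3: upper bounds.** Here $a=0\ge b$.

- If $r=0$, the language says that no window $x_t,\dots,x_{t+\tau}$ with $t\ge T$ is all zeros.
- If $r>0$, it says that $x_0,\dots,x_{T+\tau}$ is not all zeros.

If $b=0$, the same windows must also not be all ones. With equality tests on the input, finite control checks these conditions. So $\mathrm{reg}_{\mathrm{sa}}(\mathcal P)=0$.

For ARMs with $r=0$, the construction of Part 1 uses $\tau$ registers. For $r>0$, it suffices to test the sum $x_0+\dots+x_{T+\tau}$. This takes one register, or none if $T+\tau=0$.

**Part 3: lower bounds.** Let an ARM with $m$ registers recognize $\mathcal L(\mathcal P)$. By (2), the length-$n$ prefixes of accepted streams form a convex set, which is connected. The sets of prefixes that follow the various length-$n$ transition sequences are pairwise disjoint and relatively open in $[0,1]^n$. Hence all accepted streams follow the same infinite transition sequence.

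Unrolling the guards along this sequence gives affine forms $\varphi$, each in finitely many letters. A stream is accepted exactly when all these forms are positive on it.

Let $r>0$ and $T+\tau\ge1$, and suppose $m=0$. Then each form involves a single letter, so the language is a product set. It contains $0\,(\frac12)^\omega$ and $\frac12\,0^\omega$, and hence $0^\omega$. This is a contradiction.

Let $r=0$ and $\tau\ge1$. For $T\le t<T+\tau$, let $x^{(t)}$ be $0$ on $[t,t+\tau]$ and $\frac12$ elsewhere. It is rejected, so some form has $\varphi_t(x^{(t)})\le0$. Since $(0,1)^\omega\subseteq\mathcal L(\mathcal P)$, the form $\varphi_t$ is nonnegative on $[0,1]^\omega$. So $x^{(t)}$ minimizes it, and its coefficients outside $[t,t+\tau]$ vanish.

Changing any one zero of $x^{(t)}$ to $\frac12$ gives an accepted stream. So the coefficients of $\varphi_t$ inside $[t,t+\tau]$ are positive. In particular, $\varphi_t$ is tested at step $n=T+\tau$ or later, and it depends on $x_0,\dots,x_{n-1}$ only through the $m$ registers held before step $n$.

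The restrictions of the $\tau$ coefficient vectors to these letters therefore span a space of dimension at most $m$. Their first nonzero entries are at distinct positions, so they are linearly independent. Hence $m\ge\tau$. ∎

## Appendix B: Bit Complexity of Discounted-Sum Monitoring

In this appendix $\tau$ stands for $\tau_\infty$. For small $\varepsilon$ we have $\tau\ge1$ and $g_{\tau+1}\le2\varepsilon<g_\tau$. Hence $\tau=\log(1/\varepsilon)/\log(1/s)+O(1)$. Also, $\Delta\ge0$ implies $k\ge\tau$. For $\Delta>0$, summing an arithmetic progression gives

$$\sum_{j=1}^{\tau}\log\frac{s^j}{\Delta}=\frac{\log^2(1/\varepsilon)}{2\log(1/s)}+\tau\log\frac{2\varepsilon}\Delta+O\Big(\log\frac1\varepsilon\Big). \tag{5}$$

### Proof of Lemma 7

By the symmetry $x\mapsto\bar x$, assume $0<L<\lambda$. Take $\varepsilon$ small enough that $L+\varepsilon<U-\varepsilon$. Put $c=L/\lambda$ and $\ell_j=g_j-2\varepsilon>0$ for $1\le j\le\tau$. For a constant $0<\beta<\min\{c,1-c\}$ to be chosen, let

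$$Y=\prod_{j=1}^\tau\{L-\varepsilon-\alpha\ell_j:\ |\alpha-c|\le\beta\}.$$

Every $y\in Y$ satisfies

$$y_j<L-\varepsilon\qquad\text{and}\qquad y_j+g_j>L+\varepsilon. \tag{6}$$

**Realizing the box.** Start with $n-\tau$ copies of $c$, where $n-\tau>T$. By (1), there is a unique choice of $\tau$ further real letters for which $S_{n-j}=y_j$ for all $j\le\tau$. This choice is affine in $y$. Call the resulting word $u(y)$. We check that its letters lie in $[0,1]$.

The vector $y_j^*=L-cg_j$ solves (1) with all past sums equal to $c/(1-r)$. For $y\in Y$,

$$|y_j-y_j^*|=|(2\alpha-1)\varepsilon+(c-\alpha)g_j|\le\nu:=\varepsilon+\frac{\beta}{1-s}.$$

By (1), the past sums $p_{n-\tau},\dots,p_{n-1}$ are within $2\nu/(1-rs)$ of $c/(1-r)$. For large $n$, so is $p_{n-\tau-1}$. The new letters are therefore within $4\nu/(1-rs)$ of $c$. They lie in $[0,1]$ once $\beta$ and $\varepsilon$ are small in terms of $r$, $s$, and $c$.

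**Separation.** Let $y,y'\in Y$ with $y'_j-y_j>\Delta$, and put $t=n-j\ge T$. Set all letters before time $0$ to zero. By (6), each of $u(y)$ and $u(y')$ has one extension with $S_t\notin\mathcal I_{+\varepsilon}$ and one with $S_t\in\mathcal I_{-\varepsilon}$. So the monitor has issued no verdict for $t$ on either prefix.

Let $g=g_{k+1}=2\varepsilon-\Delta$. The letters at positions $n,\dots,t+k$ can contribute any $f\in[0,g_j-g]$ to $S_t$. If $k=\infty$, these are all the remaining letters. Put $f_0=L+\varepsilon-g-y'_j$. By (6), $0\le f_0<g_j-g$. Since $y'_j-y_j>\Delta$, we also have $y_j+f_0<L-\varepsilon$. Choose these letters so that $f$ is slightly larger than $f_0$. Then

$$y_j+f<L-\varepsilon\qquad\text{and}\qquad y'_j+f+g\in\mathcal I_{-\varepsilon}.$$

Append the chosen letters to both prefixes. If $k<\infty$, complete the first stream with zeros and the second with ones. The two displayed numbers are then the values of $S_t$.

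By step $t+k$, or eventually if $k=\infty$, the monitor must answer $\bot$ on the first stream and $\top$ on the second. From step $n$ to that deadline it reads the same letters on both. So its states after $u(y)$ and $u(y')$ differ. ∎

### Proof of Theorem 6

**Lower bound.** Take a grid of spacing $2\Delta$ in $Y$. Since $k\ge\tau\ge j$, we have $\ell_j+\Delta=g_j-g_{k+1}\ge s^j$. The number of grid values in coordinate $j$ is therefore

$$\Big\lfloor\frac{\beta\ell_j}{\Delta}\Big\rfloor+1\ \ge\ \frac{\beta(\ell_j+\Delta)}{2\Delta}\ \ge\ \frac{\beta s^j}{2\Delta}.$$

Lemma 7 gives $\log N\ge\sum_{j=1}^\tau\log(s^j/\Delta)-O(\tau)$. Now apply (5).

**Upper bound: the verdict rule.** Suppose the monitor knows a number $X$ with $S_t\in[X,X+2\varepsilon]$. It is sound to answer $\top$ if $X\in(L-\varepsilon,U-\varepsilon)$, and $\bot$ otherwise. We show how to compute such a number.

Let $K=\min\{k,\tau+1\}$. Then $2\varepsilon-g_{K+1}\ge(1-s)\Delta$. This is clear if $K=k$, and otherwise it follows from $g_{\tau+2}\le2\varepsilon s$ and $\Delta\le2\varepsilon$.

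Put $\delta=(1-s)\Delta/6$, and let $T_0$ be the least $t\in\mathbb N$ with $\rho_t\le3\delta$. Then $T_0=O(\log(1/\Delta))$. For $t\ge T_0$, we have $3\delta+\rho_t+g_{K+1}\le2\varepsilon$. So for these positions it suffices to underestimate $S_t(x_{0:t+K})$ by at most $3\delta$.

**Upper bound: the estimates.** Write $\lfloor\cdot\rfloor_\gamma$ for rounding down to a multiple of $\gamma$. The monitor maintains $\hat p_n=\lfloor r\hat p_{n-1}+x_n\rfloor_{(1-r)\delta}$, starting from $\hat p_{-1}=0$. By induction, $0\le p_n-\hat p_n\le\delta$.

Divide time into blocks of length $K$, and put $\delta'=\delta s^K/K$. For the block starting at $q$, and for $q\le n<q+2K$, define the accumulator

$$F_q(n)=\sum_{i=q}^n\lfloor s^{i-q}x_i\rfloor_{\delta'} .$$

For $t$ in this block and $t\le n\le t+K$, define an offset and an estimate by

$$A_t=\lfloor\hat p_t-s^{q-t}F_q(t)\rfloor_\delta,\qquad X_t(n)=A_t+s^{q-t}F_q(n).$$

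The difference $S_t(x_{0:n})-X_t(n)$ is a sum of three nonnegative errors:

- at most $\delta$ from $\hat p_t$;
- at most $\delta$ from rounding the offset;
- at most $s^{-K}K\delta'=\delta$ from the accumulator terms with $t<i\le n$.

So the verdict rule applies to $X=X_t(t+K)$ for every $t\ge T_0$.

**Upper bound: counting states.** After step $n$, the monitor stores $n\bmod K$, a counter capped at $T_0+K$, the value $\hat p_n$, and the accumulators of the current and previous blocks. Since $s^K=\Omega(\varepsilon)$ and $\Delta\le2\varepsilon$, these shared data take $O(\log(1/\Delta))$ bits.

The pending positions are $t=n+1-j$ for $1\le j\le K$, and each lies in one of these two blocks. For each of them,

$$X_t(t+K)\in[X_t(n),\,X_t(n)+g_j].$$

As soon as this interval contains neither $L-\varepsilon$ nor $U-\varepsilon$, the verdict is determined. From then on the monitor stores only that verdict. Until then it stores $A_t$.

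Given the shared data, a stored offset is a multiple of $\delta$ in one of two known intervals of length $g_j$. Entry $j$ thus has at most $2g_j/\delta+4$ possible values. This is $O(s^j/\Delta)$, because $s^j\ge s^K=\Omega(\Delta)$. The total number of bits is at most

$$\sum_{j=1}^\tau\log\frac{s^j}\Delta+O\Big(\log\frac1\Delta\Big).$$

**Upper bound: the first positions.** It remains to serve the positions $T\le t<T_0$. There are $O(1)$ of them, because $\rho_T<\Delta$ and $\rho_{T+i}=r^i\rho_T$.

Let $K'$ be the minimum of $k$ and the least $j$ with $g_{j+1}\le\Delta_T/2$. Then $K'=O(\log(1/\Delta_T))$, and $\rho_t+g_{K'+1}\le2\varepsilon-\Delta_T/2$ for all $t\ge T$.

For each of these positions, $S_t(x_{0:t+K'})$ has at most $T_0+K'$ terms. The monitor accumulates this sum separately, rounding each term down to a multiple of $\Delta_T/(2(T_0+K'))$. The error is at most $\Delta_T/2$, so the verdict rule applies. Together with a counter up to $T_0+K'$, this costs $O(\log(1/\Delta_T))$ bits.

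Since $\Delta_T\le\Delta\le2\varepsilon$, equation (5) now gives the first formula of the theorem.

**The second formula.** If $k>\tau$, then $2(1-s)\varepsilon\le\Delta\le2\varepsilon$. If also $\rho_T\le(1-s)\varepsilon$, then $\Delta_T\ge(1-s)\varepsilon$. The last two terms of the first formula are then $O(\log(1/\varepsilon))$. ∎
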